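\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\begin{document}

\title{Fredholm Sections of M-Polyfold Bundles:\\
A Short Proof of the Perturbation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Fredholm theory which Hofer, Wysocki and Zehnder
built in \cite{II} on the splicing based differential geometry of \cite{I}.
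The main theorem of \cite{II} says that a small perturbation turns the
solution set of a proper Fredholm section into a compact manifold with
boundary with corners. We give a new proof, in which the parametrizations of
the solution set come from a single Picard iteration.

The prerequisites are the definitions of \cite{I,II} and the elementary rules
of sc-calculus, which are collected in the glossary in
section~\ref{glossary}. No result of \cite{II} is used. As in the global
theory of \cite{II}, M-polyfolds are paracompact, hence metrizable.
Here is the theorem.

\begin{thm}\label{main}
Let $f$ be a proper Fredholm section of the fillable strong M-polyfold bundle
$p:Y\to X$, and let $U$ be an open neighborhood of $f^{-1}(0)$.
\begin{itemize}
\item[(a)] There are arbitrarily small $\ssc^+$-sections $s$ supported in $U$
for which $f+s$ is in general position to $\partial X$ and $(f+s)^{-1}(0)$ is
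a smooth compact manifold with boundary with corners contained in $U$. In
fact, there are finitely many $\ssc^+$-sections $s_j$ such that
$s=\sum\lambda_js_j$ has these properties for almost every small $\lambda$.
\item[(b)] Let $N$ be an auxiliary norm such that $(N,U)$ controls
compactness, and let $\mathcal O$ be the set of $\ssc^+$-sections $s$
satisfying $\supp s\subset U$ and $N(s(x))\le1$ for all $x$. Given
$t\in\frac12\mathcal O$ and $0<\varepsilon<\frac12$, there is
$s\in\mathcal O$ with $s-t\in\varepsilon\mathcal O$ for which $f+s$ has the
properties in {\em(a)}.
\end{itemize}
\end{thm}

Part (a) is the first theorem in the introduction of \cite{II}. Part (b) is
its quantitative form, Theorem 5.22 of \cite{II}, and for
$\partial X=\emptyset$ it is Theorem 5.21. Those two theorems assume that $X$
is built on separable sc-Hilbert spaces, in order to have bump functions. This
assumption is removed in section~\ref{bump}, which a reader content with
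Hilbert models may skip.

The proof in \cite{II} has many stages. The contraction equation is solved and
its solution is differentiated by an induction over tangent germs. The
remaining finite-dimensional equation is solved separately, and the result is
converted into a good parametrization. The boundary calls for a second
construction and a study of convex cones. A stability theorem restores the
normal form after a perturbation, and a compactness theory based on weak
convergence controls the perturbed solutions. The monograph \cite{book}, the
most recent complete account known to us, treats the more general models given
by retracts. It too rests on the germ implicit function theorem, on stability
and on the control of compactness.

These stages are replaced here by two observations. The first is local. A
contraction germ plus an $\ssc^+$-section is Fr\'echet differentiable at the
origin on every level $m\ge1$, with no loss of level. Therefore the ordinary
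Picard iterates for the \emph{whole} equation, with the boundary coordinates
prescribed, stay in the partial quadrant and remain small on every level. Their
derivatives obey recursions $c_{j+1}\le\frac12c_j+c$, and the Arzel\`a--Ascoli
theorem gives all derivatives of the limit at once. The interior and the
corners are handled together, and the normal form need not be restored.

The second observation is global. We first solve
$f(x)+\sum\lambda_je_j(x)=0$ for $(\lambda,x)$, and only afterwards multiply
the sections $e_j$ by a cut-off function $\beta$. If $x$ solves the cut-off
equation, then $(\beta(x)\lambda,x)$ lies in the manifold already constructed.
Compactness of the perturbed solution set thus follows from the local
compactness of a finite-dimensional manifold.

Several ingredients are borrowed. From \cite{II} we keep the use of fillers,
the idea of invoking the normal form anew at every nearby solution, and the
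parametric Sard argument. Lemma~\ref{levels} is a variant of the argument for
Theorem 5.11 of \cite{II}. The continuity of the differential in
Lemma~\ref{estimates}(2) is of the kind made explicit by Filippenko, Zhou and
Wehrheim \cite{FZW}. Wehrheim \cite{W} explains why such an estimate alone does
not suffice for the contraction principle. Iterations which are bounded in a
high norm and contract in a low norm are classical \cite{Kato}, and so is the
proof of smoothness by bounds on the derivatives of iterates \cite{Lanford}.

The proof of Theorem~\ref{main} occupies sections \ref{germs}--\ref{global}.
For completeness, the appendix also proves two facts which accompany the
statement in \cite{II} but are not needed in our argument: pairs $(N,U)$
controlling compactness exist, and $f+s$ is a Fredholm section of the shifted
bundle. We work with splicings throughout, and we do not discuss solution sets
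which are merely in good position, or orientations.

\section{Analysis of Perturbed Contraction Germs}\label{germs}

In this section $W$ is an sc-Banach space and
\[
E=\R^n\oplus W,\qquad F=\R^{n'}\oplus W,\qquad
C=[0,\infty)^d\oplus\R^{n-d}\oplus W .
\]
Points of $E$ are written $y=(a,w)$, and $P:F\to W$ is the projection. We
normalize the norms so that $\norm{\cdot}_m\le\norm{\cdot}_{m+1}$, and write
$\norm{A}_m$ for the norm of an operator from level $m$ to level $m$. The
phrase {\bf near $0$ on level $m$} means in a sufficiently small neighborhood
of $0$ for the norm $\norm{\cdot}_m$. The facts (S1) and (S2) are stated in the
glossary.

\subsection{The Basic Estimates}

\begin{defn}\label{pcg}
A {\bf perturbed contraction germ} is a map $h$, defined on a relatively open
neighborhood of $0$ in $C$, of the form
\[
h(a,w)=\bigl(0,\,w-B(a,w)\bigr)+\sigma(a,w)\in F .
\]
Here $B$ is sc-smooth into $W$ and $\sigma$ is sc-smooth into $F^1$, both
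vanish at $0$, and for all $m\ge0$ and $\varepsilon>0$,
\begin{equation}\label{contr}
\norm{B(a,w)-B(a,w')}_m\le\varepsilon\norm{w-w'}_m
\end{equation}
for $(a,w)$ and $(a,w')$ near $0$ on level $m$.
\end{defn}

Difference quotients in the directions of the dense subspace
$W_{m+1}\subset W_m$ show that
\begin{equation}\label{DwB}
\norm{D_wB(y)}_m\le\varepsilon
\quad\text{for $y\in C_{m+1}$ near $0$ on level $m$.}
\end{equation}
In particular, $D_wB(0)=0$.

\begin{lem}\label{estimates}
Let $h$ be a perturbed contraction germ and $\varepsilon>0$.
\begin{itemize}
\item[(1)] If $m\ge1$, then $\norm{h(y)-Dh(0)y}_m\le\varepsilon\norm{y}_m$ for
$y$ near $0$ on level $m$.
\item[(2)] If $m\ge1$, then $\norm{Dh(y)-Dh(0)}_m\le\varepsilon$ for $y$ near
$0$ on level $m+1$.
\item[(3)] If $m\ge0$, then $Dh(y):E_m\to F_m$ is Fredholm of index $n-n'$ for
smooth $y$ near $0$ on level $m$.
\end{itemize}
\end{lem}

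\begin{proof}
For $m\geq 1$ the map $\sigma$ is $C^1$ from level $m$ into
$(F^1)_{m-1}=F_m$, by (S1). So it satisfies (1) and (2). The map $B$ satisfies
(1) because $\norm{B(a,w)-B(a,0)}_m\le\varepsilon\norm{w}_m$ and
$a\mapsto B(a,0)$ is differentiable into $W_m$. It satisfies (2) by \eqref{DwB}
and because $D_aB(y)\in\mathcal L(\R^n,W_m)$ is continuous in $y$ on level
$m+1$.

As for (3), the operator $1-D_wB(y)$ is invertible on $W_m$ by \eqref{DwB}.
Hence $(a,w)\mapsto(0,w-D_wB(y)w)$ is Fredholm of index $n-n'$. It differs from
$Dh(y)$ by an operator of finite rank and by $D\sigma(y)$, which is compact
since it maps $E_m$ boundedly into $F_{m+1}$.
\end{proof}

By the contraction principle with parameters, for $(a,u)$ near $0$ on level $m$
the equation $w=u+B(a,w)$ has a unique solution in a small ball of $W_m$. It
depends continuously on $(a,u)$ and vanishes at $(0,0)$. By uniqueness on level
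$0$, these solutions are given near $0$ by one map $w=\omega(a,u)$, and
\begin{equation}\label{omega}
w=\omega\bigl(a,\,w-B(a,w)\bigr)\quad\text{for $(a,w)$ near $0$ on level $0$.}
\end{equation}

\begin{lem}\label{levels}
A sequence of zeros of $h$ which converges to $0$ on level $0$ lies eventually
in $E_m$ and converges to $0$ there, for every $m$.
\end{lem}

\begin{proof}
By \eqref{omega}, the zeros $y_j=(a_j,w_j)$ eventually satisfy
$w_j=\omega(a_j,-P\sigma(y_j))$. If $y_j\to0$ on level $m$, then
$\sigma(y_j)\to0$ on level $m+1$, and hence $y_j\to0$ on level $m+1$.
\end{proof}

\subsection{The Picard Iteration}

Put $k=n-n'$ and $E^\partial=\{(a,w)\in E\mid a_1=\dots=a_d=0\}$. A map from a
relatively open subset of a finite-dimensional partial quadrant into an
sc-Banach space is called {\bf smooth at the point $v$} if, for all $i$ and
$m$, it is a $C^i$-map into level $m$ on some neighborhood of $v$. By (S1),
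composition with an sc-smooth map preserves this property.

\begin{thm}\label{picard}
Let $h$ be a perturbed contraction germ with $Dh(0)E^\partial=F$. Then
$k\ge d$, and there are a bounded linear map $\ell:E\to\R^k$ whose first $d$
components are $a_1,\dots,a_d$, an open neighborhood $V$ of $0$ in
$Q=[0,\infty)^d\oplus\R^{k-d}$, and a $C^1$-map $\gamma:V\to E_1$ with the
following properties.
\begin{itemize}
\item[(1)] For the topology of level $0$, the map $\gamma$ is a homeomorphism
onto an open neighborhood of $0$ in $h^{-1}(0)$, with inverse $\ell$.
\item[(2)] The map $\gamma$ is smooth at $0$.
\item[(3)] $Dh(y)E^\partial=F$ at every smooth point $y\in\gamma(V)$.
\end{itemize}
\end{thm}

\begin{proof}
{\bf Step 1. The fixed point equation.}
Let $L=Dh(0)$. Its kernel has dimension $k$ by Lemma~\ref{estimates}(3). Since
$\ker L+E^\partial=E$, the functionals $a_1,\dots,a_d$ are linearly independent
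on $\ker L$. By the Hahn--Banach theorem we complete them to a bounded linear
map $\ell:E\to\R^k$ which is bijective on $\ker L$. Then
\[
\Lambda=(L,\ell):E_m\to F_m\oplus\R^k
\]
is injective and Fredholm of index $0$, hence an isomorphism, for every $m$.
Define
\[
Jv=\Lambda^{-1}(0,v),\qquad R(y)=\Lambda^{-1}\bigl(Ly-h(y),\,0\bigr).
\]
The equations $h(y)=0$ and $\ell y=v$ together are equivalent to
\begin{equation}\label{fix}
y=Jv+R(y).
\end{equation}
Since $\ell(Jv+R(y))=v$, the right hand side lies in $C=\ell^{-1}(Q)$ whenever
$v\in Q$.

By Lemma~\ref{estimates} there are radii $r_1>r_2>\dots>0$ such that the balls
$\mathcal B_m=\{y\in C_m\mid\norm{y}_m\le r_m\}$ lie in the domain of $h$ and,
for $m\ge1$,
\begin{equation}\label{half}
\norm{R(y)}_m\le\tfrac12\norm{y}_m\ \text{ on }\mathcal B_m,\qquad
\norm{DR(y)}_m\le\tfrac12\ \text{ on }\mathcal B_{m+1}.
\end{equation}
Integrating along segments we obtain
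\begin{equation}\label{lip}
\norm{R(y)-R(y')}_1\le\tfrac12\norm{y-y'}_1
\quad\text{for }y,y'\in\mathcal B_2 .
\end{equation}

\medskip\noindent
{\bf Step 2. The iterates.}
Let $V_m=\{v\in Q\mid 2\norm{Jv}_m<r_m\}$, and set
\[
y_0(v)=0,\qquad y_{j+1}(v)=Jv+R(y_j(v)).
\]
By induction and the first inequality in \eqref{half}, every $y_j$ is a
well-defined sc-smooth map $V_1\to C$, and
\begin{equation}\label{small}
\norm{y_j(v)}_m\le2\norm{Jv}_m\quad\text{for $v\in V_m$, $m\ge1$.}
\end{equation}
For $v\in V_2$ the iterates stay in $\mathcal B_2$. By \eqref{lip} they
converge on level $1$ to a solution $\gamma(v)$ of \eqref{fix}.

\medskip\noindent
{\bf Step 3. Smoothness at $0$.}
We claim that for every multi-index $\alpha$ and every $m\ge1$ the norms
$\norm{\partial^\alpha y_j(v)}_m$ are bounded, independently of $j$, on some
neighborhood of $v=0$. For $\alpha=0$ this is \eqref{small}. Let
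$\abs{\alpha}\ge1$ and assume the claim for all smaller orders and all levels.
The chain rule gives
\[
\partial^\alpha y_{j+1}=DR(y_j)\,\partial^\alpha y_j+\partial^\alpha(Jv)+z_j,
\]
where $z_j$ is a finite sum, of a shape independent of $j$, of terms
\[
D^iR(y_j)\bigl(\partial^{\beta_1}y_j,\dots,\partial^{\beta_i}y_j\bigr),
\qquad 2\le i\le\abs{\alpha},\quad 0<\abs{\beta_\nu}<\abs{\alpha}.
\]
By (S1), the map $R$ is of class $C^{\abs{\alpha}}$ from level
$m'=m+\abs{\alpha}$ to level $m$. So the multilinear maps $D^iR(y)$ are bounded
for $y$ near $0$ on level $m'$. By \eqref{small} this applies to all the points
$y_j(v)$ once $v$ is small, and the induction hypothesis on level $m'$ bounds
$\norm{z_j}_m$. In view of \eqref{half} and \eqref{small}, we have on a
neighborhood of $0$
\[
\norm{\partial^\alpha y_{j+1}}_m\le\tfrac12\norm{\partial^\alpha y_j}_m+c
\]
with $c$ independent of $j$. Since $y_0=0$, it follows that
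$\norm{\partial^\alpha y_j}_m\le2c$, as claimed.

Given $i$ and $m$, the sequence $(y_j)$ is therefore bounded in
$C^{i+1}(V',E_{m+1})$ for some compact convex neighborhood $V'$ of $0$ in $Q$.
The inclusion $E_{m+1}\to E_m$ is compact, so by the Arzel\`a--Ascoli theorem a
subsequence converges in $C^i(V',E_m)$. Its limit is $\gamma$. This proves (2).

\medskip\noindent
{\bf Step 4. The nearby zeros.}
Let $y$ be a zero of $h$ near $0$ on level $0$. Then $y\in\mathcal B_2$ by
Lemma~\ref{levels}, and $\gamma(\ell y)\in\mathcal B_2$ by (2). Both points
solve \eqref{fix} with $v=\ell y$, so they coincide by \eqref{lip}. This gives
(1) for every sufficiently small $V$. By (2) we may also assume that
$\gamma:V\to E_1$ is $C^1$ and that $\gamma(V)\subset\mathcal B_2$.

For smooth $y\in\gamma(V)$ the operator
\[
(Dh(y),\ell)=\Lambda\circ(1-DR(y))
\]
is invertible on level $1$ by \eqref{half}. Hence it has dense image on level
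$0$. There it is Fredholm by Lemma~\ref{estimates}(3), if $V$ is small, and so
it is surjective. Since $\ker\ell\subset E^\partial$, we obtain (3).
\end{proof}

\section{Fredholm Sections}\label{sections}

We now translate between sections of $p:Y\to X$ and the germs of
section~\ref{germs}.

\subsection{General Position}

For a point $y$ of a partial quadrant $C$, let $T^\partial_yC$ be the space of
vectors $\xi$ satisfying $\xi_i=0$ for every boundary coordinate $i$ with
$y_i=0$. Its codimension is the degeneracy index $d(y)$. If $\varphi$ is an
sc-smooth map between relatively open subsets of partial quadrants $C$ and
$C'$, and $y$ is a smooth point, then
\begin{equation}\label{corner}
D\varphi(y)\,T^\partial_yC\subset T^\partial_{\varphi(y)}C'.
\end{equation}
Indeed, let $\xi\in T_y^\partial C$ be smooth and let $\varphi_i$ be a boundary
coordinate with $\varphi_i(y)=0$. The function $u\mapsto\varphi_i(y+u\xi)$ is
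defined on both sides of $u=0$ and has a minimum there, so
$D\varphi_i(y)\xi=0$. Such vectors $\xi$ are dense in $T^\partial_yC$.

At a smooth point $x$ of an M-polyfold, the intersection $T_x^\partial X$ of
the tangent spaces of the local faces is given in a chart $O\subset C$ by
$T_xO\cap T_x^\partial C$. Hence \eqref{corner} holds for sc-smooth maps
between M-polyfolds as well.

A section $g$ is in {\bf general position} at a smooth zero $x$ if $g'(x)$ is
surjective and its kernel is transversal to $T_x^\partial X$
\cite[Definition 5.17]{II}. These two conditions are equivalent to the single
condition
\begin{equation}\label{gp}
g'(x)\,T^\partial_xX=Y_x .
\end{equation}
The section is in general position to $\partial X$ if \eqref{gp} holds at all
its zeros.

\subsection{The Normal Form of a Perturbed Section}

In a strong bundle chart, $X$ is an open subset $O$ of a splicing core
$\{(z,e)\mid\pi_ze=e\}$, and the fiber over $x$ is the image of a projection
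$\rho_x$ of an sc-Banach space $H$. Let $r(z,e)=(z,\pi_ze)$ and
$\wh O=r^{-1}(O)$. A {\bf filler} is an sc-smooth map $f^c:\wh O\to H$ such
that, for every $x=(z,e)\in O$, the map
\begin{equation}\label{filler}
\ker\pi_z\to\ker\rho_x,\qquad e'\mapsto f^c(z,e+e')
\end{equation}
is a linear isomorphism. The {\bf filled version} of a section $g$ is
$\ov g=g\circ r+f^c$.

An sc-smooth section $f$ is {\bf Fredholm} \cite[Definition 3.6]{II} if it has
two properties. First, $f(x)\in Y_{m,m+1}$ implies $x\in X_{m+1}$. Second, for
every smooth point $q$ some filled version $\ov f$ is transformed, by a strong
bundle isomorphism defined on an open neighborhood of $q$ and sending $q$ to
$0\in C$, into a map $b$ with values in $F$ satisfying
\[
P\bigl(b(a,w)-b(0)\bigr)=w-B(a,w),
\]
where $C$, $F$ and $B$ are as in Definition~\ref{pcg}. The section is
{\bf proper} if $f^{-1}(0)$ is compact.

\begin{prop}\label{normal}
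Let $g=f+s$, where $f$ is a Fredholm section and $s$ an $\ssc^+$-section. Every
zero $q$ of $g$ is smooth. Moreover, there are a perturbed contraction germ
$h:\mathcal U\to F$, an open neighborhood $U(q)\subset X$, and sc-smooth maps
\[
\kappa:U(q)\to\mathcal U,\qquad\tau:\mathcal U\to U(q),\qquad
\tau\circ\kappa=\id,\quad\kappa(q)=0,
\]
with the following properties.
\begin{itemize}
\item[(1)] $\kappa$ maps the zeros of $g$ in $U(q)$ onto the zeros of $h$.
\item[(2)] If $x$ is such a zero and $y=\kappa(x)$, then $d(x)=d(y)$ and
\[
\ker g'(x)\cong\ker Dh(y),\qquad
Y_x/g'(x)T^\partial_xX\cong F/Dh(y)T^\partial_yC .
\]
\end{itemize}
\end{prop}

\begin{proof}
If $q\in X_m$, then $f(q)=-s(q)\in Y_{m,m+1}$, so $q\in X_{m+1}$. Thus $q$ is
smooth. Take the filled version $\ov f$ and the strong bundle isomorphism
provided by the definition. The latter covers an sc-diffeomorphism
$\varphi:\wh U\to\mathcal U$, and we may assume $r(\wh U)\subset\wh U$. It
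transforms $\ov g=\ov f+s\circ r$ into $h=b+s'$, where $s'$ is sc-smooth into
$F^1$. The point $b(0)$ is smooth and $1-P$ takes values in $\R^{n'}$. So $h$
is a perturbed contraction germ, with
\[
\sigma=s'+b(0)+(1-P)(b-b(0)).
\]
Put $U(q)=\wh U\cap O$, $\kappa=\varphi|U(q)$ and $\tau=r\circ\varphi^{-1}$.

For $x=(z,e)\in O$ and $e'\in\ker\pi_z$, the two terms of
$\ov g(z,e+e')=g(x)+f^c(z,e+e')$ lie in the image and in the kernel of $\rho_x$
respectively. The sum vanishes precisely when $g(x)=0$ and $e'=0$. This proves
(1).

At such a zero, the image and the kernel of the projection $Dr(x)$ split the
ambient space as $T_xO\oplus\ker\pi_z$. On the first summand $D\ov g(x)$ equals
$g'(x)$, because $\ov g\circ r=g\circ r$. On the second it equals the
isomorphism \eqref{filler}. So $D\ov g(x)$ is block diagonal with respect to
$H=Y_x\oplus\ker\rho_x$, and $T_x^\partial\wh O=T_x^\partial O\oplus\ker\pi_z$.
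Finally, $D\ov g(x)$ and $Dh(y)$ differ by $D\varphi(x)$ and by an isomorphism
of the fiber, and $D\varphi(x)$ maps $T_x^\partial\wh O$ onto $T_y^\partial C$
by \eqref{corner}. This proves (2).
\end{proof}

\section{Local Solution Sets}\label{local}

Theorem~\ref{picard} yields smoothness at one point only. The following theorem
spreads it over a neighborhood by a change of center.

\begin{thm}[{\bf Implicit Function Theorem}]\label{ift}
Let $g=f+s$ be as in Proposition~\ref{normal}, and in general position at the
zero $q$. Put $d=d(q)$ and $k=\dim\ker g'(q)$. There are an open neighborhood
$V$ of $0$ in $[0,\infty)^d\oplus\R^{k-d}$ and an sc-smooth map
$\Gamma:V\to X$ with the following properties.
\begin{itemize}
\item[(1)] $\Gamma$ is a homeomorphism onto an open neighborhood of $q$ in
$g^{-1}(0)$. Its inverse is the restriction of an sc-smooth map $U(q)\to\R^k$.
\item[(2)] $g$ is in general position at every point $\Gamma(v)$, and
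$d(\Gamma(v))=d(v)$.
\end{itemize}
Consequently, if $g$ is in general position to $\partial X$, then $g^{-1}(0)$
is a smooth manifold with boundary with corners, whose boundary is
$g^{-1}(0)\cap\partial X$.
\end{thm}

\begin{proof}
By Proposition~\ref{normal}, the germ $h$ satisfies the hypothesis of
Theorem~\ref{picard} and all its zeros are smooth. Put
$\Gamma=\tau\circ\gamma$. Then (1) holds, with the inverse $\ell\circ\kappa$.
Property (2) follows from Theorem~\ref{picard}(3) and
Proposition~\ref{normal}(2), since $E^\partial\subset T_y^\partial C$ and the
boundary coordinates of $\gamma(v)$ are $v_1,\dots,v_d$.

It remains to show that $\gamma$ is smooth at every $v'\in V$, for then it is
sc-smooth by (S2). In view of (2) we may repeat the construction at the zero
$\Gamma(v')$, obtaining $\kappa',\tau',\ell',\gamma'$. The maps
\[
\phi=\ell\circ\kappa\circ\tau'\circ\gamma'\ \text{ near }0,\qquad
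\psi=\ell'\circ\kappa'\circ\tau\circ\gamma\ \text{ near }v'
\]
are inverse to each other. Both are $C^1$ by (S1), because $\gamma$ and
$\gamma'$ are $C^1$ into level $1$. Moreover, $\phi$ is smooth at $0$. The
identity $D\psi=(D\phi\circ\psi)^{-1}$ now shows inductively that $\psi$ is
$C^i$ near $v'$ for every $i$. Hence
\[
\gamma=(\kappa\circ\tau')\circ\gamma'\circ\psi
\]
is smooth at $v'$.

By (1), the transition maps between such parametrizations are sc-smooth maps
in finite dimensions, hence of class $C^\infty$.
\end{proof}

\begin{rem}
The good parametrizations of \cite{II} are also sc-smooth and have sc-smooth
left inverses, so they define the same smooth structure. Since $\Gamma$ is
continuous into every level, all levels induce the same topology on the
solution set. Since $\Lambda$ is invertible on every level, the block form in
Proposition~\ref{normal} gives \eqref{gp} on every level. Thus it does not
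matter whether $g$ is regarded as a section over $X$ or over $X^1$.
\end{rem}

\section{Global Perturbation Theory}\label{global}

\subsection{Cut-Off Functions and Sections}

\begin{lem}\label{cutoff}
If $S\subset X$ is a compact set of smooth points and $U$ an open neighborhood
of $S$, then there is an sc-smooth function $\beta:X\to[0,1]$ which is
supported in $U$ and equal to $1$ near $S$. Every smooth vector over a smooth
point is a value of an $\ssc^+$-section.
\end{lem}

\begin{proof}
Let $q\in S$, and choose a closed neighborhood of $q$ lying in $U$ and in the
domain of a chart. If the model is a Hilbert space, a suitable smooth function
of $\norm{x-q}_0^2$ is equal to $1$ near $q$ and vanishes outside this
neighborhood. For a general model we use Proposition~\ref{bumpprop} instead.
From finitely many such functions $\beta_i$ we form
$\beta=1-\prod(1-\beta_i)$.

If $\eta\in Y_q$ is smooth and $\beta$ is supported in a bundle chart, with
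$\beta(q)=1$, then $x\mapsto\beta(x)\rho_x(\eta)$ takes the value $\eta$ at
$q$. It is an $\ssc^+$-section because $\rho$ is sc-smooth as a map
$O\oplus H^1\to H^1$.
\end{proof}

\subsection{Perturbations}

\begin{thm}\label{perturb}
Let $f$ be a Fredholm section and $t$ an $\ssc^+$-section such that
$S=(f+t)^{-1}(0)$ is compact. Let $U$ be an open neighborhood of $S$. Then
there are $\ssc^+$-sections $s_1,\dots,s_l$ supported in $U$ such that, for
almost every small $\lambda\in\R^l$, the section
\[
g_\lambda=f+t+\sum_{j=1}^l\lambda_js_j
\]
is in general position to $\partial X$ and has a compact solution set contained
in $U$. If an auxiliary norm $N$ is given, the functions $N\circ s_j$ can be
taken to be bounded.
\end{thm}

\begin{proof}
{\bf Step 1. Adding parameters.}
The pull-back of $f$ to $\R^l\times X$ is a Fredholm section, since $\lambda$
can be adjoined to the variables $a$ of the normal form. So, for any
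$\ssc^+$-sections $e_1,\dots,e_l$, Theorem~\ref{ift} applies to
\[
G(\lambda,x)=f(x)+t(x)+\sum_{j=1}^l\lambda_je_j(x).
\]
Let $q\in S$. By Proposition~\ref{normal}(2) and Lemma~\ref{estimates}(3), the
subspace $(f+t)'(q)T_q^\partial X$ has finite codimension in $Y_q$, and is
therefore closed. Smooth vectors are dense in $Y_q$, so finitely many of them
span a complement. If these occur among the $e_j(q)$, as Lemma~\ref{cutoff}
allows, then $G$ is in general position at $(0,q)$. By Theorem~\ref{ift} it is
then in general position at $(0,x)$ for all $x\in S$ near $q$, and this
persists when further sections are added. Since $S$ is compact, we can choose
$e_1,\dots,e_l$ so that $G$ is in general position along $\{0\}\times S$.

By Theorem~\ref{ift}, the set $\{0\}\times S$ has a compact neighborhood $K$ in
$G^{-1}(0)$ which is covered by the images of finitely many parametrizations
$\Gamma_i:V_i\to\R^l\times X$.

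\medskip\noindent
{\bf Step 2. Cutting off.}
Choose $\delta>0$ and an open set $U_1$ with $S\subset U_1\subset U$ such that
every zero $(\lambda,x)$ of $G$ with $\abs{\lambda}<\delta$ and $x\in U_1$ lies
in $K$. If $N$ is given, we also take $U_1$ so small that the continuous
functions $N\circ e_j$ are bounded on it. Let $\beta:X\to[0,1]$ be sc-smooth,
supported in $U_1$, and equal to $1$ on an open set $U_2\supset S$. Define
\[
s_j=\beta e_j .
\]
The compact set $K\setminus(\R^l\times U_2)$ contains no point with
$\lambda=0$. After decreasing $\delta$, we therefore have
\begin{equation}\label{trap}
(\lambda,x)\in K,\ \abs{\lambda}<\delta\quad\Longrightarrow\quad x\in U_2 .
\end{equation}
Let $\abs{\lambda}<\delta$ and $g_\lambda(x)=0$. Then $x\in U_1$, for otherwise
$\beta(x)=0$ and so $x\in S\subset U_1$. Since
$G(\beta(x)\lambda,x)=g_\lambda(x)=0$, the point $(\beta(x)\lambda,x)$ lies in
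$K$. By \eqref{trap} we have $x\in U_2$, so that $\beta(x)=1$ and
$(\lambda,x)\in K$. Conversely, if $(\lambda,x)\in K$, then $x\in U_2$ and
$g_\lambda(x)=0$. Hence
\[
g_\lambda^{-1}(0)=\{x\mid(\lambda,x)\in K\}.
\]
This set is compact and lies in $U_2$, where $g_\lambda=G(\lambda,\cdot)$.

\medskip\noindent
{\bf Step 3. Sard's theorem.}
Divide each $V_i$ into finitely many manifolds without boundary according to
which boundary coordinates vanish. The piece through $v$ has the tangent space
$T_v^\partial V_i$. By Sard's theorem, almost every $\lambda$ is a regular
value of the restrictions of the $\R^l$-component of $\Gamma_i$ to all these
pieces. Fix such a $\lambda$ with $\abs{\lambda}<\delta$.

Let $g_\lambda(x)=0$, so that $(\lambda,x)=\Gamma_i(v)$ for some $i$ and $v$,
and let $\eta\in Y_x$. Since $G$ is in general position at $(\lambda,x)$, we
can write $\eta=G'(\lambda,x)(\mu,\xi)$ with $\mu\in\R^l$ and
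$\xi\in T_x^\partial X$. Since $\lambda$ is regular, $T\Gamma_i(v)$ maps some
vector of $T_v^\partial V_i$ to a vector of the form $(\mu,\xi')$. The latter
lies in $\ker G'(\lambda,x)$, and $\xi'\in T_x^\partial X$ by \eqref{corner}.
Thus
\[
\eta=G'(\lambda,x)(0,\xi-\xi')=g_\lambda'(x)(\xi-\xi'),
\]
which is \eqref{gp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (a) follows from Theorem~\ref{perturb} with $t=0$ and from
Theorem~\ref{ift}.

In part (b), the closed set $S=(f+t)^{-1}(0)$ lies in $U$, because $t$ vanishes
outside $U$ and $f^{-1}(0)\subset U$. On $S$ we have $f(x)=-t(x)\in Y_{0,1}$
and $N(f(x))\le\frac12$. So $S$ is compact, by the definition of a pair
controlling compactness. In Theorem~\ref{perturb} we take an admissible
$\lambda$ satisfying $\sum\abs{\lambda_j}\sup_X N\circ s_j\le\varepsilon$ and
put $s=t+\sum\lambda_js_j$. Then $s-t\in\varepsilon\mathcal O$ and
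$s\in\mathcal O$, and Theorem~\ref{ift} applies to $f+s$.
\end{proof}

\section{Appendix}

\subsection{Compactness and Stability}

The following two results correspond to Theorems 5.12 and 3.9 of \cite{II}, and
the proofs are condensed forms of the arguments given there. Neither was used
above.

\begin{prop}
If $f$ is a proper Fredholm section and $N$ an auxiliary norm, then $(N,U)$
controls compactness for every sufficiently small open neighborhood $U$ of
$f^{-1}(0)$.
\end{prop}

\begin{proof}
It suffices to find, for each zero $q$, a closed neighborhood in which every
sequence satisfying $N(f(x_j))\le2$ has a convergent subsequence. We apply
Proposition~\ref{normal} with $s=0$, so that $Ph(a,w)=w-B(a,w)$.

The vectors $h(\kappa(x))$, for $x$ near $q$ with $N(f(x))\le2$, form a bounded
subset of $F_1$. Otherwise they would tend to infinity along some sequence
$x_j\to q$. This contradicts (N2), because a strong bundle map is continuous on
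the level $(0,1)$ and linear on the fibers, hence locally bounded there.

Now let $(x_j)$ be a sequence near $q$ with $N(f(x_j))\le 2$, and write
$\kappa(x_j)=(a_j,w_j)$ and $u_j=Ph(a_j,w_j)$. The pairs $(a_j,u_j)$ are near
$0$ on level $0$ and bounded on level $1$, so a subsequence converges on level
$0$. By \eqref{omega}, the points $x_j=\tau(a_j,\omega(a_j,u_j))$ converge
along this subsequence.
\end{proof}

\begin{prop}
If $f$ is a Fredholm section of $p$ and $s$ an $\ssc^+$-section, then $f+s$ is
a Fredholm section of $p^1:Y^1\to X^1$.
\end{prop}

\begin{proof}
The regularizing property passes from $f$ to $f+s$ as in
Proposition~\ref{normal}. The construction in that proposition also shows that,
near any smooth point, a filled version of $f+s$ is transformed into a constant
plus a perturbed contraction germ $h$. The operator $A=D_wh(0):W\to F$ is the
inclusion plus an $\ssc^+$-operator. By (S3) there are sc-splittings
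$W=\ker A\oplus W'$ and $F=F'\oplus A(W')$, in which $\ker A$ and $F'$ are
finite-dimensional and $A:W'\to A(W')$ is an sc-isomorphism.

Near $0$ on each level $m\ge1$, the map $h(a,w)-Aw$ has an arbitrarily small
Lipschitz constant in $w$, by \eqref{contr} and because $\sigma$ is $C^1$. We
adjoin $\ker A$ to the variables $a$ and identify $A(W')$ with $W'$ by means of
$A$. The $W'$-component of $h$ then has the required contraction form on all
levels $m\ge1$.
\end{proof}

\subsection{Bump Functions on sc-Banach Spaces}\label{bump}

The construction below uses a standard method of smooth renorming. Dantas,
H\'ajek and Russo \cite{DHR} apply the same method to dense subspaces of Banach
spaces.

\begin{prop}\label{bumpprop}
On every sc-Banach space $E$ there are sc-smooth functions $E\to[0,1]$ which
are equal to $1$ near $0$ and supported in arbitrarily small balls of $E_0$.
\end{prop}

\begin{proof}
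Since $E_1\to E_0$ is compact, the unit ball of $E_0^*$ is totally bounded in
$E_1^*$. For $j\ge2$ choose a finite subset $\Xi_j$ of this ball which is
$4^{-j}$-dense in it for the norm of $E_1^*$. Choose smooth even convex
functions $\chi_j:\R\to[0,\infty)$ which vanish on $[0,1-2^{1-j}]$ and satisfy
$\chi_j(1-2^{-j})>1$. The function
\[
\Psi(x)=\sum_{j\ge2}\ \sum_{\xi\in\Xi_j}\chi_j(\xi(x))\in[0,\infty]
\]
is even, convex and lower semicontinuous on $E_0$. It vanishes for
$\norm{x}_0\le\frac12$. On the open unit ball the sum is locally finite, so
$\Psi$ is $C^\infty$ there.

If $x\in E_1$ and $\norm{x}_0\ge1$, then for large $j$ some $\xi\in\Xi_j$
satisfies $\xi(x)\ge1-4^{-j}\norm{x}_1\ge1-2^{-j}$, so that $\Psi(x)>1$. Hence
the closed convex set $\mathcal D=\{\Psi\le1\}$ meets $E_1$ only inside the
open unit ball. It has interior points, so $\mathcal D\cap E_1$ is dense in it,
and $\mathcal D$ is bounded. Thus $\mathcal D$ is the unit ball of an
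equivalent norm $\nu$ on $E_0$.

Let $x\in E_1\setminus\{0\}$ and $y=x/\nu(x)$. Then $\Psi$ is $C^\infty$ near
$y$ and $\Psi(y)=1$. By convexity, $D\Psi(y)y\ge1$. The classical implicit
function theorem, applied to $\Psi(x/\nu)=1$, shows that $\nu$ is $C^\infty$
near $x$ in $E_0$.

Now take $\beta=\chi\circ\nu$, where $\chi:\R\to[0,1]$ is smooth, equal to $1$
near $0$ and of small support. This function is continuous on $E_0$ and
$C^\infty$ on an open subset of $E_0$ containing $E_1$. So it is of class
$\ssc^1$, and its tangent map $T\beta:E_1\oplus E_0\to\R^2$ is $C^\infty$. By
(S2), $T\beta$ is sc-smooth, and hence so is $\beta$.
\end{proof}

\section{Glossary}\label{glossary}

We list the notions and the general facts used above. Full definitions can be
found in \cite{I} and in the glossary of \cite{II}.

\begin{itemize}
\item {\bf sc-Banach space.} A sequence $E=E_0\supset E_1\supset\cdots$ of
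Banach spaces with compact inclusions, whose intersection $E_\infty$ is dense
in each of them. Points of $E_\infty$ are {\bf smooth}. The shifted space $E^1$
has the levels $(E^1)_m=E_{m+1}$.

\item {\bf sc-calculus.} Let $g:U\to F$ be a map into an sc-Banach space,
defined on a relatively open subset of a partial quadrant in $E$. Besides the
chain rule we use two facts \cite[Propositions 2.1, 2.3, 2.4]{sc}.
\begin{itemize}
\item[(S1)] If $g$ is sc-smooth, then $g:U_{m+i}\to F_m$ is of class $C^i$ for
all $m,i\ge0$, and $Dg(y):E_m\to F_m$ is bounded for $y\in U_{m+1}$.
\item[(S2)] If $g:U_m\to F_m$ is of class $C^\infty$ for every $m$, then $g$ is
sc-smooth.
\end{itemize}

\item {\bf sc-Fredholm operator.} An sc-operator which, for suitable
sc-splittings, is the direct sum of an sc-isomorphism and a zero map between
finite-dimensional spaces. An {\bf $\ssc^+$-operator} $E\to F$ is an
sc-operator $E\to F^1$. The following linear fact
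\cite[Proposition 2.11]{I} enters only in the appendix.
\begin{itemize}
\item[(S3)] The sum of an sc-Fredholm operator and an $\ssc^+$-operator is
sc-Fredholm.
\end{itemize}

\item {\bf Strong bundle and $\ssc^+$-section.} In a chart, $Y_{m,k}$ consists
of the vectors on level $k\le m+1$ over points on level $m$. Strong bundle maps
are linear on the fibers and sc-smooth for both filtrations $(Y_{m,m})$ and
$(Y_{m,m+1})$. An $\ssc^+$-section is a section which is sc-smooth for the
second filtration.

\item {\bf Auxiliary norm.} A function $N:Y_{0,1}\to[0,\infty)$ as in
\cite[Definition 5.5]{II}. We need only two consequences of that definition,
the second only in the appendix.
\begin{itemize}
\item[(N1)] $N$ is continuous and is a norm on every fiber.
\item[(N2)] If $N(\eta_j)$ is bounded and the base points $p(\eta_j)$ converge,
then a subsequence of $(\eta_j)$ is bounded on level $1$ in a bundle chart.
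\end{itemize}

\item {\bf Control of compactness.} The pair $(N,U)$ controls compactness if
$U$ is an open neighborhood of $f^{-1}(0)$ and every sequence $(x_j)$ in
$\ov U$ with $f(x_j)\in Y_{0,1}$ and $\liminf N(f(x_j))\le1$ has a convergent
subsequence. The neighborhoods admitted in Theorems 5.21 and 5.22 of \cite{II}
have this property.
\end{itemize}

\end{document}
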